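# Optimal prefactor of the Heisenberg scaling in adiabatic quantum metrology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adiabatic quantum metrology can attain the Heisenberg scaling in time, but the best attainable fraction η of the Heisenberg limit has not been determined. We study η as a function of the tolerated excitation probability δ. At a Landau–Zener anticrossing, every longitudinal sweep at fixed transverse field has η ≤ 4δ to leading order. Lowering the transverse field as 1/t gives η = 27δ and is adiabatic for every value of the unknown field. We prove that no control of the anticrossing improves this constant, and that no many-body probe exceeds it by more than a factor O(ln²(1/δ)). If the ground state of the anticrossing is required only at the final time, the optimum rises to η = [1+o(1)]/ln²(1/δ). All results are analytical.

---

The precision of estimating a parameter x from ν runs is limited by the quantum Cramér–Rao bound, Var x ≥ 1/(νF), where F is the quantum Fisher information (QFI) [1]. Let a probe start in an x-independent state and evolve for a time T under

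$$H_x(t)=xV+H_c(t),\tag{1}$$

with an x-independent control $H_c$. Then $F\le v^2T^2$, where v is the difference between the extreme eigenvalues of V [2]. This is the Heisenberg limit, and we call $\eta=F/(vT)^2$ the efficiency.

Critical quantum metrology stores x in a ground state, which protects the signal against decay [3,4]. Liu *et al.* [5] demonstrated $F\propto T^2$ in a two-spin Ising model by sweeping the longitudinal field at a fixed, small transverse field. Later work treated many-body first-order transitions [6], and André *et al.* [7] recently identified many-body probes with $F\sim v^2T^2$. These results concern the scaling, with schedules designed for a nominal value of x. About the prefactor, Gietka *et al.* [8] showed that adiabatic schemes fall short of the limit, and particular ramps are known to lose the square of their adiabatic parameter [9]. Shortcuts that need no knowledge of x have been studied numerically [10]. To our knowledge, the optimum over all controls has not been found in either setting.

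In this Letter we find both optima for an anticrossing, and we bound the adiabatic efficiency of every probe. The proofs are in the Supplemental Material (SM).

We call a protocol *δ-adiabatic on a window* if, for each x in the window and at all times, the population outside the instantaneous ground space is at most δ. A window is needed because Ramsey interferometry with an infinitesimal transverse field is exactly adiabatic at the single point x = 0.

The model of Ref. [5] is

$$\mathcal H=B_z(\sigma_z^1+\sigma_z^2)+B_x(\sigma_x^1+\sigma_x^2)+\sigma_z^1\sigma_z^2 .$$

Near $B_z=1$, and with a longitudinal control c(t), it reduces to

$$H_x(t)=[x-c(t)]\sigma_z+g(t)\sigma_x ,\tag{2}$$

where $x=1-B_z$, $g=\sqrt2B_x$ and v = 2. The QFI of the ground state is $g^2/[(x-c)^2+g^2]^2$. As in Ref. [5], the figure of merit for an anticrossing is its final peak value, $F=1/g(T)^2$. Other values of v follow by rescaling x.

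We first bound all sweeps at constant g that start from a $\sigma_z$ eigenstate and end at the critical point. They obey $d\langle\sigma_z\rangle/dt=2g\langle\sigma_y\rangle$. Adiabaticity gives $|\langle\sigma_y\rangle|\le2\sqrt\delta$ at all times and $|\langle\sigma_z\rangle|\le2\sqrt\delta$ at the end. Hence $1-2\sqrt\delta\le4g\sqrt\delta\,T$, and for δ < 1/4,

$$\eta\le\frac{4\delta}{(1-2\sqrt\delta)^2}.\tag{3}$$

This covers linear, local and numerically optimized paths, even if they are adiabatic only at the nominal field.

A better protocol keeps c = 0, starts in the ground state of $\sigma_x$, and closes the gap as g(t) = a/t. Lowering a transverse field has been used for sensing before [11], and this schedule is the local adiabatic rule [12] applied to the smallest gap over x. What we add is its uniform error bound and its optimality. **For all real x and all t**, the excitation probability is at most δ, where

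$$\sqrt\delta=\frac1{6\sqrt3\,a}+\frac1{7a^2},\qquad 
\eta=\frac1{4a^2}=27\delta\,[1-O(\sqrt\delta)]\tag{4}$$

(SM I). For small δ this is 27/4 times the bound (3).

The state actually produced has QFI $4T^2/(1+4a^2)$ at x = 0. If the probe also decays to its instantaneous ground state, at any rate, a fixed $\sigma_z$ measurement still gives Fisher information at least $(1-1/a)^2T^2/a^2$ for a ≥ 1 (SM II). The efficiency (4) carries over to the full Ising Hamiltonian as T → ∞, with a product initial state and adiabaticity for every real $B_z$ (SM III).

The constant 27 is optimal. Allow any single-qubit control with a nonzero transverse part. Suppose the protocol is δ-adiabatic within a distance $C/(\delta T)$ of the final critical point. Here and below, C denotes absolute constants. Then (SM IV)

$$\eta\le27\delta\,[1+O(\delta^{1/6})].\tag{5}$$

Any fixed window around the critical point meets this condition when T is large.

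More complicated probes can gain at most a logarithmic factor. Consider Eq. (1) in any finite dimension, with any control and a pure initial state. If the protocol is δ-adiabatic on $|x|\le3/(\sqrt\delta\,vT)$, with δ ≤ 1/4, the QFI of the actual final state at x = 0 satisfies (SM V)

$$F\le C\,\delta\ln^2(1/\delta)\;v^2T^2 .\tag{6}$$

No assumption is made on the gap, the interactions or the order of the transition. This makes the obstruction of Ref. [8] quantitative, and by Eq. (4) it is tight up to the logarithm.

We next require the ground state only at the end. Allow any probe (1), ancillas and instantaneous x-independent pulses. The output must have fidelity at least 1 − δ with the ground state of $x\sigma_z+g\sigma_x$ for all |x| ≤ W. Put λ = vgT, so that $\eta=1/\lambda^2$. Let $\delta_*(\lambda)$ be the infimum of δ for which a real entire function S of exponential type at most λ satisfies

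$$(1-2\delta)\sqrt{1+x^2}\le S(x)\le\sqrt{1+x^2}\qquad(x\in\mathbb R).\tag{7}$$

The infimum of the error over all protocols is at most $\delta_*(\lambda)$ for every W, and it tends to $\delta_*(\lambda)$ as W/g → ∞. One ancilla qubit suffices (SM VI). Moreover (SM VII),

$$\delta_*(\lambda)\le\frac{K_1(\lambda)}{2\pi\lambda},\qquad
\delta_*(\lambda)=\frac{e^{-\lambda}}{\sqrt{8\pi}\,\lambda^{3/2}}\,[1+O(1/\lambda)],\tag{8}$$

where $K_1$ is the modified Bessel function. For a fixed window and T → ∞, the optimal efficiency of any such shortcut is therefore

$$\eta=\Big[\ln\tfrac1\delta-\tfrac32\ln\ln\tfrac1\delta-\tfrac12\ln 8\pi+o(1)\Big]^{-2}\qquad(\delta\to0).\tag{9}$$

A $\sigma_z$ measurement on the actual output attains this Fisher information up to a relative error $O(\sqrt\delta\ln(1/\delta))$. A cost proportional to ln(1/δ) is known, up to constants, in ground-state preparation [13]. The exact reduction (7) and the sharp form (9) are the new statements.

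For $\delta=10^{-4}$ the formulas give:

| Protocol | Efficiency η |
|---|---|
| Any sweep at fixed transverse field, Eq. (3) | below $4.2\times10^{-4}$ |
| 1/t ramp with a = 11, Eq. (4) | $2.1\times10^{-3}$ |
| Shortcut with λ = 5.2, Eq. (8) | $3.7\times10^{-2}$ |

In summary, following the ground state throughout costs a factor δ, up to a logarithm, for any probe. At an anticrossing the best value is 27δ, and reaching the ground state only at the end costs just $1/\ln^2(1/\delta)$. The shortcut uses ideal pulses and is not protected against decay while it runs. As in Ref. [5], the QFI is large only within a distance of order g from the critical point. Whether the logarithm in Eq. (6) can be removed remains open.

---

# Supplemental Material

We write $\varepsilon=\sqrt\delta$ and shift V so that ‖V‖ = v/2. For complex z, the propagator of Eq. (1) obeys $\|U_z\|\le e^{vT|\mathrm{Im}z|/2}$. The final state $\rho_z=U_z\rho_{\rm in}U_{\bar z}^\dagger$ is thus entire, with trace norm at most $e^{vT|\mathrm{Im}z|}$.

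## I. Excitation along the 1/t ramp

In the interaction picture of $(a/t)\sigma_x$ the Hamiltonian has norm |x|, so the evolution from t = 0 is well defined. Starting instead at $t_0>0$ changes the state by at most $|x|t_0$, up to a phase. On a fixed window, a finite initial field independent of T therefore suffices.

At x = 0 there is no excitation, and by symmetry we take x > 0. We use two steps of Berry's iteration of adiabatic frames [14]. The field $\mathbf b=(a/t,0,x)$ makes an angle $\varphi=\arctan(xt/a)$ with its initial direction. We use φ as time and denote its derivative by a prime. Let **n** be minus the Bloch vector, so that **n** is initially parallel to **b**. Define

$$\kappa=\frac{\dot\varphi}{2|\mathbf b|}=\frac{p(\varphi)}{2a},\qquad p=\sin\varphi\cos^2\varphi=\frac{\sin\varphi+\sin3\varphi}{4}\le\frac2{3\sqrt3}.$$

In the frame rotating with **b**, the vector **n** precesses at rate 1/sin β about an axis $\mathbf k_1$, tilted from **b** by β = arctan κ. In the frame rotating with $\mathbf k_1$, it precesses about an axis $\mathbf k_2$, tilted from $\mathbf k_1$ in a fixed plane by $\beta_2=\arctan(\beta'\sin\beta)$.

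Precession preserves the angle between **n** and $\mathbf k_2$, so this angle changes at rate at most $|\beta_2'|$. Both β and $\beta_2$ vanish at φ = 0 and φ = π/2. Therefore

$$\angle(\mathbf n,\mathbf b)\le\beta+|\beta_2|+\int_0^\varphi|\beta_2'|\le\kappa+\int_0^{\pi/2}|\beta_2'| .$$

Next,

$$|\beta_2'|\le|(\cos\beta)''|=\frac{|\kappa'^2(1-2\kappa^2)+\kappa\kappa''(1+\kappa^2)|}{(1+\kappa^2)^{5/2}}\le\kappa'^2+|\kappa\kappa''| .$$

The integrals of $p^2$, $p'^2$ and $p''^2$ over [0, π/2] are 2π/64, 10π/64 and 82π/64. By the Cauchy–Schwarz inequality,

$$\int_0^{\pi/2}|\beta_2'|\le\frac{\pi(10+\sqrt{164})}{256a^2}<\frac2{7a^2}.$$

The excitation amplitude is the sine of half the angle, which gives Eq. (4).

## II. Fisher information with and without decay

Let the instantaneous excited state decay to the instantaneous ground state at any rate Γ(t) ≥ 0. This is the zero-temperature, two-level form of the master equation simulated in Ref. [5].

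To first order in x, the ground state is $|-\rangle-(xt/2a)|+\rangle$, where $\sigma_x|\pm\rangle=\pm|\pm\rangle$. Write $\langle+|\rho|-\rangle=-xt/2a+d$. To the same order,

$$\dot d=-\Big(\frac{2ia}t+\frac\Gamma2\Big)d+\frac x{2a},\qquad 
d(T)=\frac x{2a}\int_0^T\Big(\frac tT\Big)^{2ia}e^{-\frac12\int_t^T\Gamma}\,dt .$$

For Γ = 0 this gives $\langle+|\rho|-\rangle=-ixT/(1+2ia)$, so $F=4T^2/(1+4a^2)$.

In general the damping factor is nondecreasing in t and at most 1. It is thus a mixture, of total weight at most 1, of indicator functions of intervals [s, T]. Since $|\int_s^T(t/T)^{2ia}dt|\le T/a$, we get $|d|\le|x|T/2a^2$.

Now $\langle\sigma_z\rangle=-xT/a+2\,\mathrm{Re}\,d$. The Fisher information of the $\sigma_z$ measurement at x = 0 is $(\partial_x\langle\sigma_z\rangle)^2\ge(1-1/a)^2T^2/a^2$.

## III. The ramp in the full Ising model

For each a ≥ 1 we construct a schedule, independent of $B_z$, with $t\,g(t)\to a$. Starting from $|--\rangle$, its excitation amplitude is at most $1/(6\sqrt3a)+C/a^2$ for all $B_z$ and t.

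By spin-flip symmetry take $B=B_z\ge0$. On the triplet space,

$$\mathcal H=\mathrm{diag}(1-2B,\,-1,\,1+2B)+gX,$$

where X has ones on the first off-diagonals and $\|X\|=\sqrt2$.

**Gap.** Let $e_0<e_1$ be the lowest eigenvalues and $\Omega=\sqrt{x^2+g^2}$. The upper 2×2 block gives $e_0\le-B-\Omega$. Cauchy interlacing with the other two principal blocks gives $e_1\ge1-2B$ and $e_1\ge B-\sqrt{(1+B)^2+g^2}$. Hence

$$e_1-e_0\ge\max(\Omega+x,\,-2x)\ge2\Omega/3 .$$

**Adiabatic expansion.** Take $\dot g=-wg^2/a$, with $w=(g_1+g/100)/(g_1+g)$ and $g_1$ fixed below. Primes denote derivatives in s = −ln g. Let γ be the real ground vector. Let $R=g(\mathcal H-e_0)^{-1}$ on its orthogonal complement, with Rγ = 0. Then $\gamma'=RX\gamma$ and $\|R\|\le3g/2\Omega$.

A small complex shift of s changes $\mathcal H$ by a small fraction of the gap. By Cauchy's estimates, each s-derivative of γ and R is bounded uniformly in B and g. The derivatives of w are bounded uniformly in $g_1$.

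After removal of the dynamical phase, $i\psi'=aL\psi$ with $L=(\mathcal H-e_0)/(wg)$. Set

$$\gamma_1=wR\gamma',\quad\gamma_2=wR\gamma_1',\quad\chi'=\frac{\langle\gamma'|\gamma_1\rangle}a,\quad
\tilde\psi=e^{i\chi}\Big(\gamma+\frac{i\gamma_1}a-\frac{\gamma_2}{a^2}\Big).$$

Substitution gives

$$i\tilde\psi'-aL\tilde\psi=-e^{i\chi}\Big[\chi'\Big(\frac{i\gamma_1}a-\frac{\gamma_2}{a^2}\Big)+\frac{i\gamma_2'}{a^2}\Big],$$

whose norm is at most $C(\|\gamma'\|+\|\gamma_2'\|)/a^2$.

The entries of γ and $\gamma_2$ are bounded algebraic functions of g, with degrees bounded independently of B and $g_1$. They have a bounded number of intervals of monotonicity, so their total variations are at most C. Also $\gamma_1\to0$ as g → ∞. By Duhamel's formula, the excitation amplitude is at most

$$wk/a+C/a^2,\qquad k=\|R^2X\gamma\|\le3.2\,g^2/\Omega^2 .$$

**Choice of schedule.** For |x| ≥ 6g the last bound gives $k<1/(6\sqrt3)$. For ξ = x/g in [−6, 6] and g → 0, the third level stays at a finite distance and decouples. Then k converges uniformly to its two-level value,

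$$\frac{|\xi|}{4(1+\xi^2)^{3/2}}\le\frac1{6\sqrt3}.$$

Choose $g_0$ so that $k\le1/(6\sqrt3)+1/a$ for $g\le g_0$, and put $g_1=g_0/100$. For $g\ge g_0$ we have w ≤ 0.02, so $wk<1/(6\sqrt3)$. This proves the error bound.

Finally, $t=a/g+O(\ln(1/g))$ as g → 0. The ground-state QFI at B = 1 is $[1+o(1)]/g^2=[1+o(1)]T^2/a^2$.

## IV. Optimality of the ramp

We follow the overlap $o=|\langle\psi_{x'}|\psi_x\rangle|$, as in lower bounds for analog search [15]. For any real μ(t),

$$|\dot o|\le|x-x'|\,|\langle\psi_{x'}|\sigma_z-\mu|\psi_x\rangle| .$$

At a given time, rotate about z so that the ground vectors are $\gamma=(\cos\frac\theta2,\sin\frac\theta2)$ and $\gamma'=(\cos\frac{\theta'}2,\sin\frac{\theta'}2)$, with θ, θ′ in (0, π). Put Σ = (θ+θ′)/2, D = (θ−θ′)/2 and μ = cos Σ/cos D. The matrix elements of $\sigma_z-\mu$ have these moduli:

- 0 between γ′ and γ;
- sin θ/cos D and sin θ′/cos D between a ground and an excited vector, with sum 2 sin Σ;
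- 2|cos Σ| between the two excited vectors.

Consequently

$$|\dot o|\le2\varepsilon(1+\varepsilon)|x-x'| .\tag{S1}$$

Also, o differs from the ground-state overlap cos D by at most 2 arcsin ε. For a pair at distance 2h,

$$\cos D\ge f(h/g),\qquad f(y)=(1+y^2)^{-1/2},$$

with equality when the pair is centred at c.

Take c(T) = 0. Fix $y=1/\sqrt2$, where $-f'(y)=m=2/(3\sqrt3)$. Define

$$n=\lceil\varepsilon^{-2/3}\rceil,\quad k_0=\lceil\varepsilon^{-1/3}\rceil,\quad\tau=T/n,\quad A=4\varepsilon(1+\zeta)/m,\quad\zeta=C_1\varepsilon^{1/3},$$

$$U_k=A\tau(k+k_0),\qquad b=3/U_0,\qquad W_k=(n-k)b .$$

We use adiabaticity only on $|x|\le nb=O(1/(\delta T))$.

We claim that, for k = 1, …, n, the condition $|c(k\tau)|\le W_k$ implies $1/g(k\tau)\le U_k$. Suppose k is the first failure, and put $j=k+k_0\ge2$. Consider the pair $c(k\tau)\pm h$, where $h=y\,g(k\tau)<y/U_k<b/3$. At time kτ its overlap is at most $f(y)+2\arcsin\varepsilon$. At time (k−1)τ its overlap is at least $f(y-y/j)-2\arcsin\varepsilon$, as three cases show:

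1. If k = 1, the overlap is 1.
2. If k > 1 and $|c|\le W_{k-1}$ at that time, then $h/g\le hU_{k-1}<y-y/j$.
3. Otherwise, the segment joining the pair is farther than 2h from c. On it, $|\partial_x\theta|\le1/(2|x-c|)\le1/(4h)$. Hence $\cos D\ge\cos\frac14>f(y/2)\ge f(y-y/j)$.

Equation (S1), together with $h\tau<y/(Aj)$ and $|f''|\le1$, gives

$$my\Big(1-\frac{1+\varepsilon}{1+\zeta}\Big)\le\frac1{4j}+4j\arcsin\varepsilon=O(\varepsilon^{1/3}).$$

This is false for a large constant $C_1$ and small ε, which proves the claim. At k = n it gives

$$1/g(T)\le AT(1+k_0/n)=6\sqrt3\,\varepsilon T\,[1+O(\varepsilon^{1/3})],$$

which is Eq. (5).

## V. Bound for arbitrary probes

Rescale x so that vT = 1. The window is then |x| ≤ 3/ε. Norms of states in this section are Hilbert–Schmidt norms. Write $\rho_x=P_x+e_x$, where $P_x$ is a pure instantaneous ground state and $\|e_x\|\le\sqrt2\varepsilon$.

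Define the antisymmetric bilinear form

$$\mathcal B(Y,Z)=-i\,\mathrm{tr}(V[Y,Z]),\qquad|\mathcal B(Y,Z)|\le v\|Y\|\|Z\| .$$

The Schrödinger equation gives

$$\frac d{dt}\mathrm{tr}(\rho_x\rho_{x'})=(x-x')\,\mathcal B(\rho_x,\rho_{x'}).\tag{S2}$$

Because $(x-x')V=H_x-H_{x'}$ and $[H_x,P_x]=0$, we have $\mathcal B(P_x,P_{x'})=0$ for all x and x′. So $\mathcal B$ vanishes on all linear combinations of ground states taken at the same time.

Let $\Delta_h\rho_x=\rho_{x+h}-\rho_x$. Let $\omega_k(h)$ be the supremum of $\|\Delta_h^k\rho_x\|$ over all times and all intervals [x, x+kh] in the window. Expanding the third difference and applying Eq. (S2) gives

$$\frac d{dt}\|\Delta_h^3\rho_x\|^2=6h\,\mathcal B(\Delta_h^2\rho_{x+h},\Delta_h^3\rho_x).$$

Since $\mathcal B(\Delta^2P,\Delta^3P)=0$, the form on the right equals $\mathcal B(\Delta^2\rho,\Delta^3e)+\mathcal B(\Delta^2e,\Delta^3P)$. Here $\|\Delta^3P\|\le2\omega_2+C\varepsilon$. All differences of ρ vanish at t = 0, so integration gives

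$$\omega_3(h)^2\le C\varepsilon h\,[\omega_2(h)+\varepsilon].\tag{S3}$$

The identity $\Delta_{2h}=\Delta_h(2+\Delta_h)$ and its square give the Marchaud inequalities

$$\omega_1(h)\le\tfrac12\omega_1(2h)+\tfrac12\omega_2(h),\qquad
\omega_2(h)\le\tfrac14\omega_2(2h)+\omega_3(h).\tag{S4}$$

They hold for h ≤ 1/ε, because the interval in question can then be doubled to one side within the window.

For 1 ≤ h ≤ 1/ε, Eq. (S3) implies $\omega_3\le\omega_2/4+C\varepsilon h$. Hence

$$\frac{\omega_2(h)}{\varepsilon h}\le\frac23\,\frac{\omega_2(2h)}{2\varepsilon h}+C .$$

We double h until εh > 1, where the trivial bound $\omega_2\le4$ applies. This gives $\omega_2(h)\le C\varepsilon h$ for h ≥ 1. The first inequality in Eq. (S4), iterated O(ln(1/ε)) times, then gives

$$\omega_1(h)\le C\varepsilon\ln(1/\varepsilon)\qquad(1\le h\le2).$$

At time T, put $u(x)=\rho_x-\int_1^2\rho_{x+h}\,dh$. This function is bounded and has exponential type at most 1. It therefore obeys the interpolation formula behind Bernstein's inequality [16],

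$$u'(0)=\frac4{\pi^2}\sum_{k\in\mathbb Z}\frac{(-1)^k}{(2k+1)^2}\,u\big((k+\tfrac12)\pi\big).$$

At nodes with |x| ≤ 1/ε we have $\|u\|\le C\varepsilon\ln(1/\varepsilon)$. The other nodes have total weight O(ε). Finally, $\partial_x\rho|_0=u'(0)+\rho_2-\rho_1$, and $F=2\|\partial_x\rho\|^2$ for pure states. This proves Eq. (6).

## VI. Reduction of shortcuts to an approximation problem

Measure x in units of g and write $E=\sqrt{1+x^2}$.

**Necessity.** For any protocol, let $S(x)=-\mathrm{tr}[\rho_x(x\sigma_z+\sigma_x)]$, with the Pauli operators acting on the two output levels. Then S is real and entire, and $|S(z)|\le(1+|z|)e^{\lambda|\mathrm{Im}z|}$. Fidelity at least 1 − δ implies Eq. (7) on the window. As W/g → ∞, Montel's theorem gives a subsequential limit satisfying Eq. (7) on the whole line. The limiting error is therefore at least $\delta_*$.

**Sufficiency.** Let S satisfy Eq. (7) with δ ≤ 1/2. For q < 1, the function S(qx) satisfies it with 1 − 2δ replaced by q(1 − 2δ). At an arbitrarily small cost, we may thus assume that the type is λ′ < λ. We convert S into a pulse sequence in three steps. The last is standard quantum signal processing [17], which has recently also given exact optima for variational circuits [18].

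*Step 1: a Bloch vector with the prescribed energy.* We use Akhiezer's factorization theorem [16]. An entire function of type at most 2λ′ that is nonnegative and polynomially bounded on ℝ equals $AA^*$, where A has type at most λ′ and $A^*(z)=\overline{A(\bar z)}$. Apply it to $1+x^2-S^2$. Then $A(i)A^*(i)=-S(i)^2$.

If S(i) ≠ 0, write $A(i)=-iS(i)\,re^{i\vartheta}$ and set $\alpha=2e^{-i\vartheta}/(r+1/r)$. Otherwise set α = 0. In both cases |α| ≤ 1. The real entire function $k=(\alpha A+\bar\alpha A^*)/2$ obeys $k(i)=-iS(i)$, and $S^2+k^2\le E^2$ on ℝ. Define

$$\mathbf n=\frac{(S-xk,\;0,\;xS+k)}{1+x^2}.$$

The numerators vanish at ±i, so **n** is entire of type at most λ′. On ℝ we have $|\mathbf n|^2=(S^2+k^2)/E^2\le1$ and $n_x+xn_z=S$. The state $(1-\mathbf n\cdot\boldsymbol\sigma)/2$ thus has ground-state fidelity (1+S/E)/2 ≥ 1 − δ.

*Step 2: periodization.* Let $K(x)=[\sin(\tau x/2)/(\tau x/2)]^2$, whose translates by multiples of 2π/τ sum to 1. Set

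$$\mathbf n_\tau(x)=\sum_{j\in\mathbb Z}(K\mathbf n)(x+2\pi j/\tau).$$

Then $|\mathbf n_\tau|\le1$ and $|\mathbf n_\tau-\mathbf n|\le2(1-K)$, which tends to zero uniformly on the window as τ → 0. By Poisson summation, $\mathbf n_\tau$ is a trigonometric polynomial in $z=e^{-i\tau x}$. Its degree d obeys $d\tau\le\lambda'+\tau\le\lambda$ for small τ.

*Step 3: pulses.* The matrix Fejér–Riesz theorem [19] factors a positive semidefinite trigonometric polynomial of degree d as $Q(z)Q(z)^\dagger$, with Q a matrix polynomial of degree at most d. Apply it to $(1-\mathbf n_\tau\cdot\boldsymbol\sigma)/2$. The entries of Q form a purification $p(z)=\sum_{j=0}^dp_jz^j$ in $\mathbb C^2\otimes\mathbb C^2$.

Since ‖p‖ = 1 on the unit circle, $p_0\perp p_d$. Choose a rank-two projector Π that fixes $p_d$ and annihilates $p_0$. Then $(z^{-1}\Pi+1-\Pi)p$ is a unit-norm polynomial of degree at most d − 1. By induction, p is a product of at most d factors $z\Pi+1-\Pi$ acting on a fixed vector.

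Realize this space with the two extreme eigenvectors of V and an ancilla qubit. Up to a phase, each factor is free evolution for a time τ/(vg), conjugated by a fixed unitary. The total time is at most λ/(vg) = T.

**Readout.** We have $n_z'(0)=S(0)+k'(0)$ and $|k|\le2\varepsilon E$ on ℝ. The Phragmén–Lindelöf principle gives $|k(z)|\le2\varepsilon(1+|z|)e^{\lambda|\mathrm{Im}z|}$. Cauchy's estimate on a circle of radius 1/λ then gives $|k'(0)|\le2e\,\varepsilon(\lambda+1)$. Also $\mathbf n_\tau'\to\mathbf n'$, since the second derivatives are uniformly bounded. In the original units, the $\sigma_z$ measurement therefore has Fisher information at least $[1-O(\lambda\varepsilon)]/g^2$.

## VII. Solution of the approximation problem

We use the classical interpolation and alternation method of Bernstein and Akhiezer. Closely related asymptotics for approximating the sign function appear in Refs. [20].

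Dividing Eq. (7) by 1 − δ shows that $L_*=\delta_*/(1-\delta_*)$ is the infimum of $\sup_{\mathbb R}|S/E-1|$ over real entire S of type at most λ.

Let $\phi=\lambda x+3\arctan x$. Define entire functions G and $G_1$ by

$$G\pm iG_1=e^{\pm i\lambda z}(1\pm iz)^3 .$$

On ℝ, $G=E^3\cos\phi$ and $G_1=E^3\sin\phi$. Their zeros are real, because $|G+iG_1|<|G-iG_1|$ for Im z > 0. They are simple, because φ′ > 0. For y ≥ 1,

$$D(y):=G(iy)=\tfrac12\big[e^{\lambda y}(y+1)^3-e^{-\lambda y}(y-1)^3\big]\ge(3y^2+1)e^{\lambda y}\ge4ye^{\lambda y}.$$

**Upper bound.** Set

$$S_0(z)=\sqrt{1+z^2}+\frac{G(z)}\pi\int_1^\infty\frac{\sqrt{s-1}\;ds}{(s+z^2)\,D(\sqrt s)} .$$

The density is Hölder continuous, vanishes at s = 1 and decays exponentially. The integral is therefore bounded and has continuous boundary values. At $z^2=-s\pm i0$ with s > 1, the two terms have imaginary parts $\pm\sqrt{s-1}$ and $\mp\sqrt{s-1}$. The jumps cancel, so $S_0$ is entire of type at most λ. On ℝ,

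$$\frac{S_0}E-1=M(x)\cos\phi,\qquad M(x)=\frac2\pi\int_1^\infty\frac{1+x^2}{x^2+y^2}\,\frac{y\sqrt{y^2-1}}{D(y)}\,dy .$$

The function M lies between the two constants

$$M_\pm=\frac2\pi\int_1^\infty\frac{y^{\pm1}\sqrt{y^2-1}}{D(y)}\,dy ,$$

so $L_*\le M_+$.

**Lower bound.** Suppose some S has relative error less than $M_-$. At the zeros $x_j$ of $G_1$, where φ = jπ, both $S_0-S$ and $G_1'$ have sign $(-1)^j$. Every residue of $(S_0-S)/G_1$ is therefore positive.

By the Phragmén–Lindelöf principle, $|S_0-S|=O(|z|e^{\lambda|\mathrm{Im}z|})$ for large |z|. On the circles |z| = Nπ/λ with large integer N, we have $G_1\sim-z^3\cos\lambda z$. The quotient is $O(|z|^{-2})$ there, so the residues sum to zero. This contradiction proves

$$M_-\le\frac{\delta_*}{1-\delta_*}\le M_+\qquad\text{for every }\lambda>0 .$$

**Evaluation.** The bound $D\ge4ye^{\lambda y}$ gives

$$M_+\le\frac1{2\pi}\int_1^\infty\sqrt{y^2-1}\,e^{-\lambda y}dy=\frac{K_1(\lambda)}{2\pi\lambda}.$$

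Laplace's method at y = 1 gives $M_\pm=(8\pi)^{-1/2}\lambda^{-3/2}e^{-\lambda}[1+O(1/\lambda)]$. This proves Eq. (8), and inverting it gives Eq. (9).
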